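# A short proof of the Johnsen–Runst theorems on semilinear boundary problems of composition type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnsen and Runst determined a non-convex range of Besov and Triebel–Lizorkin spaces in which the problem $Au+g(u)=f$, $Tu=0$ behaves like its linear part. We derive their direct and inverse regularity theorems from one elementary inequality for local polynomial approximation. No composition or product estimate is quoted, and their multi-case bootstrap becomes a single induction. Both theorems are obtained under weaker hypotheses. Short proofs of their existence theorem and of the sharpness of the borderline are included.

## 1. Results and earlier work

We use the setting of [JR]. The set $\Omega\subset\mathbb R^n$ is bounded and open, with smooth boundary $\Gamma$. All functions are real-valued, and $g\in C^\infty(\mathbb R)$ is bounded together with each of its derivatives. We consider
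$$Au+g(u)=f\ \text{ in }\Omega,\qquad Tu=0\ \text{ on }\Gamma. \tag{P}$$
Here $A$ is a second order differential operator and $T=S_0\gamma_0+S_1\gamma_1$. The $\gamma_j$ are the usual traces, and $S_j$ is a differential operator on $\Gamma$ of order $d-j$, with $d<2$. The coefficients are smooth, $\{A,T\}$ is elliptic in the Boutet de Monvel calculus, and $T$ has a Poisson operator as a right inverse. Put $r=1$ if $S_1=0$, and $r=2$ otherwise.

For $0<p,q\le\infty$, the symbol $E^s_{p,q}$ denotes $B^s_{p,q}$ or, if $p<\infty$, $F^s_{p,q}$. Spaces are taken over $\Omega$ unless otherwise indicated. We abbreviate
$$F^s_p=F^s_{p,\infty}\quad(p<\infty),\qquad F^s_\infty=B^s_{\infty,\infty}.$$
Call $(s,p)$ *admissible* if
$$s>r+\max\left(\tfrac1p-1,\ \tfrac np-n\right). \tag{1}$$
This condition is convex in $(s,1/p)$, holds at $(s,p)=(2,\infty)$, and implies
$$s>n\left(\tfrac1p-1\right)_+ . \tag{2}$$
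Define
$$\sigma=\sigma(s,p)=\begin{cases}\dfrac{n/p}{n/p-s+1}&\text{if }1<s<n/p,\\[2mm] s&\text{otherwise.}\end{cases}$$
For $s>0$ this is continuous in $s$, and $0<\sigma\le s$. A nonlinear map is called *bounded* if it maps bounded sets to bounded sets.

**Theorem 1 (direct regularity).** *Assume (2).*

(a) *Unless $s=1\le n/p$, the map $u\mapsto g(u)$ is bounded from $F^s_p$ to $F^\sigma_p$.*

(b) *It is bounded from $E^s_{p,q}$ to $E^{\sigma-\varepsilon}_{p,q}$ for all $q$ and all $\varepsilon>0$.*

(c) *We have $\sigma>s-2$ if and only if*
$$\tfrac np<3+\sqrt8\qquad\text{or}\qquad \left|2s-\tfrac np-3\right|>\sqrt{\left(\tfrac np-3\right)^2-8}. \tag{3}$$

(d) *If (1) holds, $T$ is bounded from $B^s_{p,q}$ to $B^{s-d-1/p}_{p,q}(\Gamma)$ and from $F^s_{p,q}$ to $B^{s-d-1/p}_{p,p}(\Gamma)$.*

**Theorem 2 (inverse regularity).** *Let $(s,p)$ satisfy (1) and (3), and let $(s_1,p_1)$ satisfy (1). If $u\in E^{s_1}_{p_1,q_1}$ solves (P) with $f\in E^{s-2}_{p,q}$, then $u\in E^s_{p,q}$.*

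These contain Theorems 2.1 and 2.2 of [JR]. Conditions (i) and (iii) there are (1) and (3). Condition (ii) there is (2) together with
$$s>\tfrac np-\tfrac p{1-p}\quad\text{when }p<1. \tag{4}$$
The remaining theorem of [JR], on existence, is proved in Section 5.

### Earlier proofs

In [JR] the composition estimate is assembled from three sources: first differences for $s<1$, a theorem of Runst [Ru] for $s>n/p$, and a theorem of Sickel [Si] for $1<s<n/p$. The last requires estimates for products, which is where (4) enters. See [RS, Chapter 5] for a systematic account.

For Sobolev–Slobodeckij spaces there is the related composition theorem of Brezis and Mironescu [BM], with an elementary proof by Maz'ya and Shaposhnikova [MS]. That theorem covers neither $p<1$ nor the endpoint in Theorem 1(a).

Inverse regularity is proved in [JR] by a bootstrap which travels around the hyperbola in (3). It uses three kinds of steps and a further division into four cases, partly referred to other work. Johnsen's later parametrix method [J2] avoids bootstrapping, but is carried out for nonlinearities of product type.

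### What is new

The main simplification is Lemma 1, a chain rule for local polynomial approximation which I have not seen elsewhere. We approximate $g(u)$ by polynomials of much higher degree than those used for $u$. This costs nothing in the function spaces, and it removes all products and all derivatives of $g(u)$ from the argument.

The resulting estimate is *linear* in any Lipschitz perturbation of $u$. Since $g$ is bounded, a solution of (P) differs from its linear part by a Lipschitz function. The bootstrap therefore gains two derivatives per step and need not avoid the hyperbola.

The proof also gives three improvements on the statements in [JR]:

- Condition (4), whose necessity was left open there, is not needed.
- There is no loss of $\varepsilon$ in Theorem 1(a) at $s=n/p\ne1$.
- The a priori space in Theorem 2 need only satisfy the linear condition (1).

## 2. Linear tools

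We use the following standard facts.

**(F1) Embeddings and extension.** If $s'<s$ and $s'-n/p'<s-n/p$, then $E^s_{p,q}\subset E^{s'}_{p',q'}$ for all $q,q'$, with either scale on either side. Also $L_\infty\subset F^0_\infty$, and functions in $F^2_\infty(\mathbb R^n)$ are bounded and Lipschitz. Under (2), $F^s_p(\mathbb R^n)\subset L_{\max(1,p)}(\mathbb R^n)$. See [T1].

There is one linear extension operator from $\Omega$ to $\mathbb R^n$ that is bounded on all the spaces $E^s_{p,q}$ [Ry]. Using a cutoff, we arrange that all extensions are supported in a fixed ball $K$. Let $K'$ be the concentric ball whose radius is larger by $1$.

For a ball $B$, write $\langle h\rangle_B=|B|^{-1}\int_B|h|$, and put
$$\operatorname{osc}_N(h,B)=\min_{\deg P<N}\langle h-P\rangle_B ,$$
the minimum being taken over polynomials. Let $B_j(x)=B(x,2^{-j})$.

**(F2) Smoothness controls oscillation** [T2, Theorem 3.5.1]. Assume (2) and let $N>s$. For $v\in F^s_p(\mathbb R^n)$ there is $H\ge0$ with $\|H\|_{L_p}\lesssim\|v\|_{F^s_p}$ and
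$$\operatorname{osc}_N(v,B(x,t))\le t^sH(x)\qquad(x\in\mathbb R^n,\ 0<t\le1).$$

**(F3) Oscillation controls smoothness.** Let $\tau>0$, $0<p\le\infty$ and $L\ge1$. Suppose that $h\in L_\infty(\mathbb R^n)$ is supported in $K$, and that $\operatorname{osc}_L(h,B_j(x))\le2^{-j\tau}G(x)$ for $x\in K'$ and $j\ge1$. Then
$$\|h\|_{F^\tau_p(\mathbb R^n)}\lesssim\|h\|_{L_\infty}+\|G\|_{L_p(K')}.$$

This follows at once from the characterisation by local means [T3, Theorem 1.10]:
$$\|h\|_{F^\tau_p}\sim\|k_0*h\|_{L_p}+\Big\|\sup_{j\ge1}2^{j\tau}|k_j*h|\Big\|_{L_p}.$$
Here $k_0,k\in C_0^\infty(B(0,1))$ are suitable kernels, $k_j=2^{jn}k(2^j\cdot)$ for $j\ge1$, and $k$ can be chosen orthogonal to all polynomials of degree less than $L$. Thus $|k_j*h(x)|\lesssim\operatorname{osc}_L(h,B_j(x))$ for $j\ge1$, and all the convolutions vanish outside $K'$.

**(F4) The linear parametrix** [G, Theorem 5.4], [J1, Theorem 1.1 ff. and Section 5]. There are linear operators $R$ and $Z$, independent of the space, such that for all admissible $(s,p)$ and all $q$ the maps
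$$R:E^{s-2}_{p,q}\to E^s_{p,q},\qquad Z:E^s_{p,q}\to C^\infty(\overline\Omega)$$
are continuous, and $u=RAu+Zu$ whenever $u\in E^s_{p,q}$ and $Tu=0$. Taking real parts, we may assume that $R$ and $Z$ are real.

**Enlarging a space.** Every admissible $E^s_{p,q}$ is contained in an admissible $F^{s'}_{p',2}$ with $s'<2$ and $1<p'<\infty$. Indeed, take $1/p'\in(0,1)$ close to $\min(1,1/p)$, take $s'$ slightly above $r-1+1/p'$, and apply (F1). The corresponding data space $F^{s'-2}_{p',2}$ contains both $E^{s-2}_{p,q}$ and $L_\infty$.

## 3. The composition estimate

**Lemma 1.** *For every $N\ge1$, every ball $B$ and every $u\in L_1(B)$,*
$$\operatorname{osc}_{N^2}(g(u),B)\le C_{n,N,g}\Big(\operatorname{osc}_N(u,B)+\min\{1,\operatorname{osc}_1(u,B)\}^N\Big).$$

*Proof.* Put $b=\operatorname{osc}_1(u,B)$. The left side is at most $\|g\|_\infty$, so we may assume $b\le1$. Let the polynomial $P$ and the constant $c$ attain $\operatorname{osc}_N(u,B)$ and $b$, respectively. Then $\langle P-c\rangle_B\le2b$. Equivalence of norms on polynomials of degree less than $N$, together with scaling, gives $\sup_B|P-c|\le Cb$.

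Let $Q$ be the Taylor polynomial of $g$ at $c$ of order $N-1$. Then $Q(P)$ is a polynomial of degree less than $N^2$, and on $B$
$$|g(u)-Q(P)|\le|g(u)-g(P)|+|g(P)-Q(P)|\le\|g'\|_\infty|u-P|+\|g^{(N)}\|_\infty(Cb)^N.$$
Average over $B$. ∎

The next lemma does not involve $g$. It is a pointwise Sobolev embedding, proved by Campanato's telescoping argument (compare [DS]) and Hedberg's splitting of a sum [H].

**Lemma 2.** *Assume (2), exclude the case $s=1\le n/p$, and let $N>s$ be sufficiently large in terms of $n,s,p$. Let $v\in F^s_p(\mathbb R^n)$, take $H$ from (F2), and put $G=1+H$. Then, for all $x$ and all $j\ge0$,*
$$\operatorname{osc}_N(v,B_j(x))+\min\{1,\operatorname{osc}_1(v,B_j(x))\}^N\lesssim2^{-j\sigma}G(x).$$
*The constant is uniform for $v$ in bounded sets.*

*Proof.* Fix $x$ with $G=G(x)<\infty$, and write
$$B_j=B_j(x),\qquad a_j=\operatorname{osc}_N(v,B_j),\qquad b_j=\operatorname{osc}_1(v,B_j),\qquad\kappa=\tfrac np-s.$$
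We claim that
$$a_j\lesssim\min\{2^{-js}G,\ 2^{j\kappa}\}. \tag{5}$$
The first bound is (F2). For $j\ge1$ and $y\in B_j$ we have $B_j\subset B_{j-1}(y)$, so $a_j\lesssim2^{-js}H(y)$. Taking the $L_p(B_j)$ norm in $y$ gives the second bound. For $j=0$ it follows from $\langle v\rangle_{B_0}\lesssim1$.

Let $P_k$ attain $a_k$. Equivalence of norms and scaling give $\sup_{B_0}|\nabla P_0|\lesssim1$ and
$$\sup_{B_k}|\nabla(P_k-P_{k-1})|\lesssim2^k\langle P_k-P_{k-1}\rangle_{B_k}\lesssim2^k(a_k+a_{k-1}).$$
Comparing $v$ with the constant $P_j(x)$ and using (5), we obtain
$$b_j\le a_j+2^{-j}\sup_{B_j}|\nabla P_j|\lesssim2^{-j}\sum_{k=0}^j\min\{2^{k(1-s)}G,\ 2^{k(1+\kappa)}\}.$$
It remains to sum geometric series.

- If $s<1$, the first entry of the minimum gives $b_j\lesssim2^{-js}G$.
- If $s>n/p$, the second entry gives $b_j\lesssim2^{-j\gamma}$, where $\gamma=\min(\frac12,-\kappa)>0$.
- If $1<s\le n/p$, use the second entry for $2^k\le G^{p/n}$ and the first for the other $k$. Both parts of the sum are $\lesssim G^{(1+\kappa)p/n}=G^{1/\sigma}$, so $b_j\lesssim2^{-j}G^{1/\sigma}$.

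Thus $b_j^\mu\lesssim2^{-j\sigma}G$, with $\mu=1$, $s/\gamma$ or $\sigma$ respectively. For $N\ge\mu$ we have $\min\{1,b_j\}^N\le b_j^\mu$. Finally, $a_j\le2^{-j\sigma}G$ because $\sigma\le s$. ∎

Let $v,N,G$ be as in Lemma 2, and let $w$ be Lipschitz on $\mathbb R^n$. Oscillations are subadditive, and $\operatorname{osc}_1(w,B_j(x))^N\lesssim2^{-jN}\le2^{-j\sigma}G(x)$. The two lemmas therefore give the case $\theta=1$ of the key estimate
$$\boxed{\ \operatorname{osc}_{N^2}\big(g(v+w),B_j(x)\big)\lesssim\big(2^{-j\sigma}G(x)\big)^\theta+\operatorname{osc}_N\big(w,B_j(x)\big),\qquad0<\theta\le1.\ } \tag{6}$$
The other cases follow because the left side is at most $\|g\|_\infty$, and $\min(1,a+b)\le a^\theta+b$ for $a,b\ge0$.

## 4. Proofs of the regularity theorems

### Proof of Theorem 1

(a) Let $v$ be the extension of $u$. Apply (6) with $w=0$ and $\theta=1$. Then apply (F3) to $h=g(v)-g(0)$, which is bounded and supported in $K$, and restrict to $\Omega$. All bounds are uniform for $u$ in bounded sets.

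(b) Choose $s'<s$ close to $s$, with $s'\ne1$. By (F1), part (a) and the continuity of $\sigma$, we have bounded maps
$$E^s_{p,q}\subset F^{s'}_p\xrightarrow{\ g\ }F^{\sigma(s',p)}_p\subset E^{\sigma(s,p)-\varepsilon}_{p,q}.$$

(c) Put $a=n/p$. Outside the range $1<s<a$ we have $\sigma=s>s-2$. Inside it, $\sigma>s-2$ is equivalent to $(s-3)(s-a)+2>0$. The discriminant $(a-3)^2-8$ is negative for $1<a<3+\sqrt8$. For $a\ge3+\sqrt8$ the roots are $\frac12\big(a+3\pm\sqrt{(a-3)^2-8}\big)$, and they lie in $(3,a)$. This gives (3).

(d) As in [JR], this is the linear trace theorem [T1, 3.3.3]. Under (1) and for $j<r$, the trace $\gamma_j$ maps $B^s_{p,q}$ to $B^{s-j-1/p}_{p,q}(\Gamma)$ and $F^s_{p,q}$ to $B^{s-j-1/p}_{p,p}(\Gamma)$. The operator $S_j$ has order $d-j$. ∎

### Proof of Theorem 2

After enlarging the space containing $u$, we may assume that its data space contains $L_\infty$. That data space then contains $Au$, $g(u)$ and $f$. So (F4) gives
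$$u=v+w,\qquad v=Rf\in E^s_{p,q},\qquad w=Zu-Rg(u).$$

Choose $s'<s$, $s'\ne1$, so close to $s$ that $(s',p)$ satisfies (2) and $\sigma(s',p)>s-2$. For the rest of this proof write $\sigma=\sigma(s',p)$. Since $F^{\sigma+2}_p\subset E^s_{p,q}$, it suffices to show that $w\in F^{\sigma+2}_p$.

Extend $v$ and $w$ to $\mathbb R^n$ by (F1). Apply Lemma 2 to $v\in F^{s'}_p$, with a large $N>\sigma+2$, to obtain $G\in L_p(K')$. For $0\le\theta\le1$, with $p/0=\infty$, consider the assertion
$$w\in F^{\theta\sigma+2}_{p/\theta}. \tag{$*_\theta$}$$
The pair $(\theta\sigma+2,p/\theta)$ is admissible by convexity, since $(2,\infty)$ and $(\sigma+2,p)$ are. Hence, by (F4), $(*_\theta)$ holds as soon as $g(u)\in F^{\theta\sigma}_{p/\theta}$.

Since $g(u)\in L_\infty\subset F^0_\infty$, the assertion $(*_0)$ holds. In particular $w$ is Lipschitz, so (6) applies.

Suppose that $(*_\theta)$ holds, and let $\eta=\min(1,\theta+2/\sigma)$. By (F2) there is $H_\theta\in L_{p/\theta}$ with
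$$\operatorname{osc}_N(w,B_j(x))\le2^{-j(\theta\sigma+2)}H_\theta(x)\le2^{-j\eta\sigma}H_\theta(x).$$
Estimate (6), with exponent $\eta$, gives
$$\operatorname{osc}_{N^2}\big(g(v+w),B_j(x)\big)\lesssim2^{-j\eta\sigma}\big(G(x)^\eta+H_\theta(x)\big).$$
Both $G^\eta$ and $H_\theta$ belong to $L_{p/\eta}(K')$. By (F3), applied to $g(v+w)-g(0)$, we get $g(u)\in F^{\eta\sigma}_{p/\eta}$. Thus $(*_\eta)$ holds.

After $\lceil\sigma/2\rceil$ steps we reach $(*_1)$. ∎

## 5. Existence

For completeness we deduce Theorem 2.3 of [JR]. We use the same Leray–Schauder argument, but first subtract $Rf$ so that it takes place in $L_2$.

Let $A_T$ be $A$ restricted by the condition $Tu=0$, and let $\mathcal N$ be its kernel. By (F4), $\mathcal N\subset C^\infty(\overline\Omega)$. When $A_T$ is self-adjoint in $L_2$ and $w\in\mathcal N$, the pairing $\langle f,w\rangle$ is the continuous extension of $\int_\Omega fw$ from smooth $f$. Its existence is checked below.

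Fix a Lebesgue space $L_\rho\supset E^s_{p,q}$. In [JR] this is the space $L_{t-0}$ given by the Sobolev embedding; at $s=n/p$ its exponent must in general be read as finite for the inclusion to hold. The two Landesman–Lazer conditions are as follows.

**(LL$_\pm$)** Whenever $(v_k)$ is bounded in $L_\rho$, $(w_k)\subset\mathcal N$ converges uniformly, $\|w_k\|_\infty=1$ and $t_k\to\infty$, there is a $k$ with
$$\pm\Big(\int_\Omega g(v_k+t_kw_k)w_k\,dx-\langle f,w_k\rangle\Big)\ge0.$$

**Theorem 3.** *Assume (1) and (3), and let $f\in E^{s-2}_{p,q}$. Suppose that $A_T$ is invertible, or that it is self-adjoint and one of* (LL$_\pm$) *holds. Then (P) has a solution in $E^s_{p,q}$.*

*Proof.* The parametrix in (F4) is two-sided [J1]: the operators $TR$ and $Z'=I-AR$ map every admissible data space continuously into smooth functions. If $J$ is the right inverse of $T$, we may replace $R$ by $R-JTR$, adjusting $Z$ and $Z'$. So we may assume $TR=0$.

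It follows that $A_T$, with domain $D(A_T)\subset W^2_2$, is Fredholm in $L_2$. Its invertibility does not depend on the admissible space, since $f-ARf$ is smooth and solutions with smooth data are smooth.

Let $\Pi$ be the orthogonal projection onto $\mathcal N$. Under either hypothesis there is a bounded operator $M:L_2\to D(A_T)\cap\mathcal N^\perp$ with $AM=I-\Pi$. By (F4), $M=R(I-\Pi)+ZM$, so $M$ is also bounded from $L_\infty$ to $F^2_\infty$.

In the self-adjoint case, $\int fw=\int(Z'f)w$ for smooth $f$ and $w\in\mathcal N$, because $ARf\perp w$. The right side is continuous in $f$ on the enlarged data space of Section 2, where smooth functions are dense. Hence $\langle f,w\rangle=\int(Z'f)w$ in general.

For $y\in L_2$ put
$$\Phi(y)=Z'f-g(Rf+y),\qquad\Psi(y)=M\Phi(y)+\Pi y\pm\Pi\Phi(y),$$
with the sign from (LL$_\pm$), or either sign if $\mathcal N=0$. The map $\Phi$ is Lipschitz on $L_2$, and its range is bounded in $L_\infty$. So $\Psi$ is continuous and compact on $L_2$.

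A fixed point satisfies $\Pi\Phi(y)=0$, and therefore $y\in F^2_\infty$, $Ay=\Phi(y)$ and $Ty=0$. Then $u=Rf+y$ solves (P) in the enlarged space of Section 2, and Theorem 2 gives $u\in E^s_{p,q}$.

Suppose there is no fixed point. The Leray–Schauder alternative gives $y_k=\lambda_k\Psi(y_k)$ with $0<\lambda_k<1$ and $\|y_k\|_2\to\infty$. The functions $z_k=(I-\Pi)y_k=\lambda_kM\Phi(y_k)$ are bounded in $L_\infty$. This is already a contradiction if $\mathcal N=0$.

Otherwise, along a subsequence, $\Pi y_k=t_kw_k$ with $t_k\to\infty$, $\|w_k\|_\infty=1$ and $(w_k)$ uniformly convergent. Pairing $y_k=\lambda_k\Psi(y_k)$ with $w_k$ gives
$$\pm\Big(\int_\Omega g(Rf+z_k+t_kw_k)w_k\,dx-\langle f,w_k\rangle\Big)=-\frac{1-\lambda_k}{\lambda_k}\,t_k\|w_k\|_2^2<0$$
for every $k$. This contradicts (LL$_\pm$) with $v_k=Rf+z_k$. ∎

## 6. Sharpness of the borderline

In [JR] the sharpness of (3) for direct regularity is quoted from [Si, RS]. Oscillations give a short proof with the classical power singularity, and it also applies to solvability.

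**Proposition 4.** *Let $g=\sin$. Assume (1) and $s-2>\tau_0:=\max\{\sigma,\ n(\frac1p-1)_+\}$. Then there is $v\in E^s_{p,q}$, compactly supported in $\Omega$, such that $\sin(v+w)\notin E^{s-2}_{p,q}$ for every Lipschitz $w$. Moreover, (P) with $f=Av$ has no solution in $E^s_{p,q}$.*

If $r=2$ or $p\ge1$, the hypothesis $s-2>\tau_0$ reduces to $s-2>\sigma$.

*Proof.* Necessarily $1<s<n/p$. Fix $\tau\in(\tau_0,s-2)$. Since $(1+\frac np-s)\sigma=\frac np$, there is $\beta\in(0,\frac np-s)$ with $(1+\beta)\tau>\frac np$.

Assume $0\in\Omega$, and let $v=\chi|x|^{-\beta}$, where $\chi\in C_0^\infty(\Omega)$ equals $1$ near $0$. By (2) we have $\beta<n$, and $v\in B^{n/p-\beta}_{p,\infty}\subset E^s_{p,q}$ by [RS, 2.3.1].

Put $t=|x|^{1+\beta}$. As $x\to0$, Taylor's formula for $v$ and the Lipschitz bound for $w$ give, uniformly for $|y|<1$,
$$(v+w)(x+ty)=(v+w)(x)-\beta\,\frac{x}{|x|}\cdot y+o(1).$$
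Fix $N>\tau$. The functions $y\mapsto\sin(c-\beta e\cdot y)$, with $c\in\mathbb R$ and $|e|=1$, form a compact subset of $L_1(B(0,1))$ containing no polynomial. Hence
$$\operatorname{osc}_N(\sin(v+w),B(x,t))\ge c_0>0$$
for small $x\ne0$. If $\sin(v+w)$ belonged to $E^{s-2}_{p,q}\subset F^\tau_p$, then (F2) would give $H\in L_p$ with $H(x)\ge c_0|x|^{-(1+\beta)\tau}$ near $0$. This is impossible.

Finally, suppose that $u\in E^s_{p,q}$ solves (P) with $f=Av$. By (F4), $w=u-v=Z(u-v)-R\sin u$ is Lipschitz. But $\sin(v+w)=-Aw\in E^{s-2}_{p,q}$, a contradiction. ∎
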